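\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\g{\boldsymbol{\mathfrak g}}
\def\fc{\mathfrak c}\def\fk{\mathfrak k}\def\fl{\mathfrak l}
\def\sltwo{\mathfrak{sl}_2}
\def\cO{\mathcal O}\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cS{\mathcal S}
\def\ad{\operatorname{ad}}\def\tr{\operatorname{tr}}
\def\Der{\operatorname{Der}}\def\Spec{\operatorname{Spec}}
\def\wr{\operatorname{wr}}\def\Wr{\operatorname{Wr}}
\def\Sol{\operatorname{Sol}}\def\Reg{\operatorname{RegSol}}
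\def\Sing{\operatorname{SingSol}}\def\Phys{\operatorname{PhysSol}}
\def\RegF{\mathcal R\mathit{eg}\mathcal S\mathit{ol}}
\def\SingF{\mathcal S\mathit{ing}\mathcal S\mathit{ol}}

\begin{document}

\title{Families of Symmetries and Quantum Kepler Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higson and Subag showed that the regular solutions of the Schr\"odinger equation for the hydrogen atom form an algebraic family of Harish-Chandra modules, whose unitary Jantzen quotients are the spaces of physical states. We prove this for the Kepler problem attached to any Euclidean Jordan algebra other than $\R$ and any faithful unitary lowest weight module of its conformal algebra. We extend the link with limiting absorption to the entire spectrum. Conversely, we show that every Coulomb problem on a Riemannian cone with Runge--Lenz operators that preserve regular solutions is a direct sum of these problems. For the hydrogen atom in any dimension $n\ge2$, we prove that the family of symmetries generates the centralizer of the Schr\"odinger operator.
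\end{abstract}
\maketitle

\section{Introduction}

The hidden symmetries of the hydrogen atom form a Lie algebra that changes with the energy. Subag \cite{Sub} in two dimensions, and Higson and Subag \cite{HS} in three, treated these Lie algebras as the fibers of one algebraic family. The main result of \cite{HS} is that the regular solutions of the Schr\"odinger equation form an algebraic family of Harish-Chandra modules, and that the spectrum and the physical states can be read from its Jantzen filtration. The proof depends on a spherical vector, on $K$-types of multiplicity one, and on the representation theory of $SL(2,\C)$. Recently Bernstein and Subag have rebuilt the hydrogen atom on the light cone \cite{BS1} and constructed the family of Lie algebras in every dimension \cite{BS2}. As far as we know, the theorems on families of solutions have not been carried beyond dimensions two and three.

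In this paper we shall prove them for a class that includes the hydrogen atom in every dimension $n\ge2$, its versions with magnetic charge \cite{MZ,M1}, and Meng's Jordan-algebraic Kepler problems \cite{M2,M3}. We shall also prove that on Riemannian cones there are no further examples.

The data are a Euclidean Jordan algebra $J\ne\R$, a faithful irreducible unitary lowest weight module $M$ of its conformal algebra, and a constant $\gamma>0$. They determine numbers $k_m=k_0+m>0$, finite-dimensional spaces $H_m$ for $m\ge0$, and a Schr\"odinger operator $T$ that acts on $H_m$-valued functions of $r>0$ as
\[
-\frac{d^2}{dr^2}+\frac{k_m(k_m-1)}{r^2}-\frac{2\gamma}{r}.
\]
We call this a \emph{Kepler problem}. Its spectrum is
\[
\Spec(T)=\{\lambda_0,\lambda_1,\dots\}\sqcup[0,\infty),\qquad \lambda_j=-\gamma^2/k_j^2 .
\]
It has a compact group $K$ of visible symmetries and an algebraic family $\g$ of hidden symmetries. As in \cite{HS}, each energy $\lambda$ has spaces $\Phys(\lambda)\subseteq\Reg(\lambda)$ of physical and regular solutions, and a quotient space $\Sing(\lambda)$ of singular solutions. All are graded by $m$.

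\begin{theorem*}[See Sections \ref{sec-sol} and \ref{sec-jantzen}]
In every Kepler problem the regular and the singular solutions form graded algebraic families of $(\g,K)$-modules, placed in duality by the Wronskian. The graded intertwining operators from $\SingF$ to $\RegF$ are the polynomial multiples of a single generically invertible operator $\cA$.
\end{theorem*}

The families are built directly from $M$. For the hydrogen atom this answers the question in \cite[Sec.~2.6]{HS} of how to obtain them from the minimal representation. Our main result concerns the Jantzen filtration of $\cA$.

\begin{theorem*}[See Sections \ref{sec-jantzen} and \ref{sec-spectral}]
In every Kepler problem, a real number $\lambda$ lies in $\Spec(T)$ if and only if $\Reg(\lambda)$ has a nonzero unitary Jantzen quotient. There is then exactly one, namely $\Phys(\lambda)$. Its Jantzen form is positive definite, and its completion carries a unitary representation of the simply connected hidden symmetry group at energy $\lambda$.
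\end{theorem*}

In general the $K$-multiplicities are infinite, and inner products are required to respect the grading. For \emph{ladder modules}, which cover the hydrogen atoms and their magnetic versions, we shall show that the families are admissible and that compatibility with the grading is automatic. The theorems then hold in exactly the sense of \cite{HS}.

In \cite{HS} the intertwiner is recovered from limiting absorption at positive energies, and the fibers of the spectral decomposition are identified at almost every energy. Both results can be extended to every point of the spectrum. For a section $G$ of $\SingF$ and $\lambda\notin\Spec(T)$, let $V_\lambda$ be the solution that represents $G_\lambda$ and decays at infinity.

\begin{theorem*}[See Section \ref{sec-spectral}]
There is an explicit measure $d\mu=w(\lambda)\,d\lambda+\sum_jw_j\delta_{\lambda_j}$, depending only on $k_0$ and $\gamma$, such that
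\[
V_{\lambda+i0}-V_{\lambda-i0}=2\pi i\,w(\lambda)(\cA G)_\lambda\quad(\lambda\ge0),
\qquad
\operatorname{Res}_{\lambda_j}V=-w_j(\cA G)_{\lambda_j}.
\]
The Hilbert space of the problem is the direct integral, with respect to $\mu$, of the spaces $\Phys(\lambda)$ completed in their Jantzen forms.
\end{theorem*}

The last two theorems show that, in natural senses, neither the class of problems nor the family of symmetries can be enlarged.

\begin{theorem*}[See Section \ref{sec-cones}]
Suppose that a Coulomb problem on the cone over a closed connected Riemannian manifold has a nonconstant Runge--Lenz operator that preserves regular solutions. Then the space of all such operators is a Euclidean Jordan algebra, and the problem is a direct sum of Kepler problems for that algebra.
\end{theorem*}

\begin{theorem*}[See Section \ref{sec-centralizer}]
For the hydrogen atom in any dimension $n\ge2$, every differential operator that commutes with $T$ lies in the image of $\mathcal U(\g)$. For $n=3$ the kernel of the action of $\mathcal U(\g)$ is generated by the two Casimir relations.
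\end{theorem*}

For $n=3$ the first assertion is stated in \cite{DSS}. The second was suggested in \cite[Sec.~2.8]{HS}.

Our method is to restrict $M$ to a copy of $\sltwo$. Each Runge--Lenz operator then splits into an angular part and a universal radial part, and the radial parts are the factorization operators of Schr\"odinger, Infeld and Hull \cite{IH}. Several other ingredients are also known. The expressions for the Hamiltonian and the Runge--Lenz operators in terms of the conformal algebra, and their commutation relations, are due to Meng \cite{M4}, who computed the bound states for his models. The description of $\g$ by means of the elements $f-\lambda e$ appears for the hydrogen atoms in \cite{BS2}. The spectral theory of a single radial Coulomb operator is classical; see \cite{DR}, see \cite{KST} for its behavior under factorization, and see \cite{BMM} for the excluded case $J=\R$.

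\section{The family of symmetries of a Kepler problem}

In this section we shall pass from a lowest weight module to a Schr\"odinger operator and its hidden symmetries.

\subsection{Conformal algebras and lowest weight modules}

Fix $\gamma>0$ and a Euclidean Jordan algebra $(J,\circ)$ of dimension at least two, not necessarily simple; see \cite{FK}. It is spanned by its idempotents, so it has an idempotent other than $0$ and $1$. Write $L_uv=u\circ v$ and $D_{u,v}=[L_u,L_v]$. The $D_{u,v}$ span $\Der(J)$, whose complexification we denote by $\fk$. The \emph{conformal algebra}, in the form given by Tits \cite{Ti}, is $\fc=\fk\oplus(\sltwo(\C)\otimes_\R J)$, with
\begin{equation}\label{eq-tits}
[a\otimes u,b\otimes v]=[a,b]\otimes(u\circ v)+2\tr(ab)D_{u,v},\qquad [D,a\otimes u]=a\otimes Du .
\end{equation}
It is semisimple, and its simple ideals correspond to those of $J$. Let $e,h,f$ be the standard basis of $\sltwo$. We write $e_u,h_u,f_u$ for the tensor products with $u\in J$, and omit the subscript when $u=1$. Let $\fl$ be the subalgebra spanned by $\fk$ and the $h_u$.

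\begin{defn}
A \emph{Kepler module} is a faithful irreducible $\fc$-module $M$ with an inner product for which
\begin{equation}\label{eq-unitary}
e_u^*=-f_u,\qquad h_u^*=h_u,\qquad D^*=-D\qquad(u\in J,\ D\in\Der(J)),
\end{equation}
and on which $h$ is diagonalizable, bounded below, and of finite multiplicity.
\end{defn}

For simple $J$ these are all the nontrivial irreducible unitary lowest weight modules of the simple Hermitian Lie algebras of tube type and real rank at least two.

Fix a Kepler module. Let $2k_0$ be the least eigenvalue of $h$, put $k_j=k_0+j$, and let $M_j$ be the $2k_j$-eigenspace. By irreducibility and the Poincar\'e--Birkhoff--Witt theorem, $M=\bigoplus_{j\ge0} M_j$, the $\fl$-module $M_0$ is irreducible, and $M_{j+1}=\sum_ue_uM_j$. Let $K$ be the compact connected subgroup with Lie algebra $\Der(J)$ in the simply connected group of $[\fl,\fl]$. It acts on every $M_j$.

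\begin{lemma}\label{lem-idem}
Let $c\ne0$ be an idempotent. Under the triple $(e_c,h_c,f_c)$ the module $M$ is an orthogonal sum of Verma modules with positive lowest weights. If $c\ne1$, then $e_c$ is injective on $M/eM$.
\end{lemma}

\begin{proof}
We have $M_j=(M_j\cap\ker f_c)\oplus e_cM_{j-1}$, and $\|e_cv\|^2=\langle h_cv,v\rangle$ on $\ker f_c$. So $M$ is an orthogonal sum of trivial modules and Verma modules with positive lowest weights. The trivial summands consist of the vectors killed by a power of $e_c$. These vectors form a $\fc$-submodule because $\ad e_c$ is nilpotent. By faithfulness it is proper, and so it is zero.

If $c\ne1$, the triples for $c$ and $1-c$ commute, and so $M$ is free over $\C[e_c,e_{1-c}]=\C[e_c,e]$. This gives the second assertion.
\end{proof}

\subsection{The radial model}

Put $H_m=M_m\cap\ker f$ and $H=\bigoplus_mH_m$. By the lemma with $c=1$, we have $k_0>0$ and $M=\C[e]\otimes H$. We embed $M$ into
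\[
\cE=C^\infty(\R_+)\otimes H
\]
by sending $e^j\xi$ to $r^{k_m+j}\xi$ for $\xi\in H_m$. Thus $M_j=r^{k_j}(H_0\oplus\dots\oplus H_j)$. Let $\Lambda$ act on $H_m$ as $k_m(k_m-1)$, and write $\partial=d/dr$. Then
\begin{equation}\label{eq-sl2}
e=r,\qquad h=2r\partial,\qquad f=-r\partial^2+\Lambda/r .
\end{equation}

\begin{proposition}\label{prop-radial}
There are operators $\omega_u=\omega_u^++\omega_u^0+\omega_u^-$ on $H$, with components of degrees $1,0,-1$, such that, if $B_u=[\Lambda,\omega_u]$, then
\begin{equation}\label{eq-radial}
e_u=r\omega_u,\qquad h_u=2\omega_ur\partial-B_u,\qquad f_u=\omega_uf+B_u\partial-\tfrac1{2r}[\Lambda,B_u].
\end{equation}
These formulas and the action of $\fk$ on $H$ define an action of $\fc$ on $\cE$. Moreover $H_{m+1}=\sum_u\omega_u^+H_m$, and $\omega_c^+$ is injective for every idempotent $c\ne0,1$. In particular no $H_m$ is zero.
\end{proposition}

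\begin{proof}
If $\xi\in H_m$, then $e_u\xi\in M_{m+1}$ and $f^3e_u\xi=((\ad f)^3e_u)\xi=0$. So $e_u\xi\in H_{m+1}+eH_m+e^2H_{m-1}$. Since $e_u$ commutes with $e$, this gives the first formula. The others follow from $h_u=[e_u,f]$ and $2f_u=[f,h_u]$. The relations of $\fc$ pass from $M$ to $\cE$, because an ordinary differential operator that kills $r^k\C[r]$ is zero. Finally, $e_u$ acts on $M/eM\cong H$ as $\omega_u^+$, which gives the remaining assertions.
\end{proof}

We give $H$ the inner product for which the $H_m$ are orthogonal, and which on $H_m$ is that of $M$ divided by $\Gamma(2k_m)$.

\begin{lemma}\label{lem-bounded}
Each $\omega_u$ is symmetric and bounded.
\end{lemma}

\begin{proof}
Define $\Phi=\exp(-r)\exp(f/2)\,2^{h/2}$. It maps $M$ bijectively onto the subspace $\exp(-r)M$ of $L^2(\R_+,dr/r)\otimes H$, and the commutation relations give
\begin{equation}\label{eq-cayley}
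(e+f)\Phi=\Phi h,\qquad 2e_u\Phi=\Phi\,(e_u+h_u-f_u).
\end{equation}
The operators $e$ and $f$ are symmetric on $\exp(-r)M$, the boundary terms at $0$ being $O(r^{2k_0})$. So $h$ and $e+h-f$ are symmetric for the inner product pulled back along $\Phi$, and comparison of $h$-weights gives $e^*=-f$. An inner product with these properties is determined by its restrictions to the $H_m$. Since $\Phi\xi=(2r)^{k_m}\exp(-r)\xi$ for $\xi\in H_m$, our normalization makes $\Phi$ an isometry.

By \eqref{eq-unitary} and \eqref{eq-cayley}, $r\omega_u$ is symmetric on $\exp(-r)M$. Testing on $\exp(-r)M_j$ shows that $\omega_u$ is symmetric. The argument above also shows that $e+h-f=2\Phi^{-1}r\Phi$ is positive on any Verma module with positive lowest weight. By Lemma \ref{lem-idem}, $e_c+h_c-f_c\ge0$ on $M$ for every idempotent $c$, and hence $\omega_c\ge0$. Replacing $c$ by $1-c$ gives $\omega_c\le1$.
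\end{proof}

\subsection{The Schr\"odinger operator and its hidden symmetries}

Define operators on $\cE$ by
\begin{equation}\label{eq-TR}
\begin{aligned}
T&=e^{-1}(f-2\gamma)=-\partial^2+\Lambda/r^2-2\gamma/r,\\
R_u&=\tfrac12(f_u-e_uT)=\gamma\omega_u+\tfrac12B_u\partial-\tfrac1{4r}[\Lambda,B_u].
\end{aligned}
\end{equation}
Note that $R_1=\gamma$. For $k>0$ put
\[
T_k=-\partial^2+\frac{k(k-1)}{r^2}-\frac{2\gamma}r,\qquad
A_k^\pm=\pm k\partial-\frac{k^2}r+\gamma,\qquad q_k(\lambda)=\gamma^2+k^2\lambda .
\]
Direct multiplication gives
\begin{equation}\label{eq-factor}
A_k^-A_k^+=q_k(T_k),\qquad A_k^+A_k^-=q_k(T_{k+1}).
\end{equation}
Hence $A_k^+T_k=T_{k+1}A_k^+$ and $A_k^-T_{k+1}=T_kA_k^-$. The values of $\Lambda$ on $H_{m+1}$ and $H_m$ differ by $2k_m$, so on $C^\infty(\R_+)\otimes H_m$ we have
\begin{equation}\label{eq-split}
R_u=A^+_{k_m}\otimes\omega_u^++\gamma\otimes\omega_u^0+A^-_{k_{m-1}}\otimes\omega_u^-,
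\end{equation}
the last term being absent if $m=0$. It follows that $R_u$ commutes with $T$, and that it is formally symmetric with respect to $dr$.

\begin{defn}
Let $\cO=\C[\lambda]$, and let $J'\subseteq J$ be the subspace of elements of trace zero. We denote by $\g$ the $\cO$-submodule of $\cO\otimes\fc$ spanned by $\fk$ and the elements $\frac12(f-\lambda e)\otimes u$ with $u\in J'$.
\end{defn}

By \eqref{eq-tits}, $\g$ is a Lie algebra, free over $\cO$. It acts on $\cE$, with $\lambda$ acting as $T$ and $\frac12(f-\lambda e)\otimes u$ as $R_u$. Indeed $R_u$ agrees with that element on the $\lambda$-eigenspace of $T$, so that
\[
[R_u,R_v]=-TD_{u,v},\qquad[D,R_u]=R_{Du}
\]
on every eigenspace, and therefore identically. We give $\g$ the real structure that fixes $\lambda$, $\Der(J)$ and the $iR_u$. The real fiber is $\Der(J)\oplus L_{J'}$ for $\lambda>0$, its compact form for $\lambda<0$, and $\Der(J)\ltimes J'$ for $\lambda=0$.

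\subsection{Ladder modules}

We call $M$ a \emph{ladder module} if $J$ is simple and every $M_j$ is irreducible under $\fl$. For example, let $J=\R\oplus\R^n$, let $H_m$ be the space of spherical harmonics of degree $m$, and let $k_m=m+(n-1)/2$. The $\omega_u$ are the affine functions on $S^{n-1}$, and multiplication by $r^{-(n-1)/2}$ carries $T$ to $-\Delta-2\gamma/r$. This is the $n$-dimensional hydrogen atom; its module is also produced by Theorem \ref{thm-cones} below. The magnetic problems of \cite{MZ,M1} come from other ladder modules for the same $J$.

\begin{proposition}\label{prop-ladder}
In a ladder module, distinct spaces $H_m$ have no $K$-type in common.
\end{proposition}

\begin{proof}
Let the subscript $i$ run over an orthonormal basis of $J$ for the trace form. The Killing form of $\fc$ gives a central element $\sum h_i^2+\Omega$ of $\mathcal U(\fl)$, with $\Omega$ central in $\mathcal U(\fk)$. The element $\sum e_if_i$ also commutes with $\fl$. Both therefore act as scalars on every $M_j$. By \eqref{eq-radial}, both are quadratic polynomials in $r\partial$ with coefficients in $\operatorname{End}(H)$. Evaluating at $k_j,k_{j+1},k_{j+2}$ shows that the coefficients are scalar on $H_0\oplus\dots\oplus H_j$, and hence on $H$. In particular
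\[
s=\sum\omega_i^2,\qquad \sum B_i^2+\Omega,\qquad s\Lambda-\tfrac12\sum\omega_i[\Lambda,B_i]
\]
are scalars, and $s>0$. Expanding $[\Lambda,[\Lambda,\sum\omega_i^2]]=0$ shows that the symmetric part of $\sum\omega_i[\Lambda,B_i]$ is $-\sum B_i^2$. So $\Omega-2s\Lambda$ is a scalar, and $\Lambda$ separates the $H_m$.
\end{proof}

\section{Families of solutions}\label{sec-sol}

Let $\Sol(\lambda)$ be the $\lambda$-eigenspace of $T$ in $\cE$. We shall use \eqref{eq-split} to compute the action of $\g$ on it. By a \emph{graded algebraic family} we shall mean a $(\g,K)$-module that is written as a direct sum, over $m\ge0$, of $K$-stable free $\cO$-modules of finite rank. Throughout, $b_k=k(2k+1)$.

\subsection{Regular solutions}

For $k>0$, the series $r^k\sum_{j\ge0}c_jr^j$ is a $\lambda$-eigenfunction of $T_k$ precisely when
\[
j(2k+j-1)c_j=-2\gamma c_{j-1}-\lambda c_{j-2}\qquad(j\ge1,\ c_{-1}=0).
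\]
Let $F_k=F_{k,\lambda}$ be the solution with $c_0=1$. The $c_j$ are polynomials in $\lambda$, and $r^{-k}F_{k,\lambda}$ is entire in $r$ and $\lambda$. We define
\[
\Reg(\lambda)=\bigoplus_mF_{k_m,\lambda}\otimes H_m,\qquad
\RegF=\bigoplus_m\cO F_{k_m}\otimes H_m .
\]
Equivalently, $\RegF$ is the kernel of $f-\lambda e-2\gamma$ on the completion $\bigoplus_m\cO[[e]]\otimes H_m$ of $\cO\otimes M$.

\begin{theorem}
The action of $\g$ makes $\RegF$ a graded algebraic family. Explicitly,
\begin{equation}\label{eq-F}
A_k^-F_{k+1}=-b_kF_k,\qquad A_k^+F_k=-b_k^{-1}q_k(\lambda)F_{k+1}.
\end{equation}
\end{theorem}

\begin{proof}
The function $A_k^-F_{k+1}$ is an eigenfunction of $T_k$ of the form $r^k(-b_k+O(r))$, given by a series as above. This proves the first formula. Applying $A_k^+$ and using \eqref{eq-factor} gives the second. Now use \eqref{eq-split}.
\end{proof}

\subsection{Singular solutions and duality}

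Put $\Sing(\lambda)=\Sol(\lambda)/\Reg(\lambda)$ and $\wr(\varphi,\psi)=\varphi\psi'-\varphi'\psi$. Let $G_k=G_{k,\lambda}$ be the class, modulo $F_{k,\lambda}$, of the $\lambda$-eigenfunctions of $T_k$ with $\wr(G_k,F_k)=1$. Define
\[
\SingF=\bigoplus_m\cO G_{k_m}\otimes H_m .
\]
The form $\Wr(\varphi,\psi)=\langle\varphi,\psi'\rangle-\langle\varphi',\psi\rangle$, linear in $\varphi$, pairs $\Sing(\lambda)$ with $\Reg(\bar\lambda)$.

\begin{theorem}\label{thm-sing}
The module $\SingF$ is a graded algebraic family, and it is generated by its part of degree zero. The form $\Wr$ identifies it with the graded Hermitian dual of $\RegF$.
\end{theorem}

\begin{proof}
Let $\varphi$ and $\psi$ be $\lambda$-eigenfunctions of $T_k$ and $T_{k+1}$. Expressing derivatives in terms of $A_k^\pm$ and using \eqref{eq-factor}, we obtain
\begin{equation}\label{eq-wr}
\wr(A_k^+\varphi,\psi)=k^{-1}\bigl(q_k(\lambda)\varphi\psi-A_k^+\varphi\cdot A_k^-\psi\bigr)=\wr(\varphi,A_k^-\psi).
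\end{equation}
Together with \eqref{eq-F} and \eqref{eq-factor}, this gives
\begin{equation}\label{eq-G}
A_k^+G_k=-b_kG_{k+1},\qquad A_k^-G_{k+1}=-b_k^{-1}q_k(\lambda)G_k .
\end{equation}
So $\SingF$ is stable under $\g$. Since $b_k$ is a nonzero constant and $H_{m+1}=\sum\omega_u^+H_m$, induction on $m$ shows that it is generated in degree zero. Finally, $\Wr(G_{k_m}\otimes\xi,F_{k_m}\otimes\eta)=\langle\xi,\eta\rangle$, and $R_u$ is symmetric for $\Wr$ by \eqref{eq-wr} and Lemma \ref{lem-bounded}.
\end{proof}

For a ladder module, Proposition \ref{prop-ladder} shows that both families are admissible, and that all submodules, morphisms and invariant Hermitian forms respect the grading.

\section{Jantzen quotients and physical states}\label{sec-jantzen}

In this section we shall compute the physical solutions analytically and the Jantzen quotients algebraically, and then compare the answers.

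\subsection{Physical solutions}

Let $\Phys(\lambda)$ be the space of regular solutions with at most polynomial growth at infinity. Put $\lambda_j=-\gamma^2/k_j^2$ and $\cS=\{\lambda_0,\lambda_1,\dots\}\cup[0,\infty)$. We shall see in Theorem \ref{thm-plancherel} that $\cS=\Spec(T)$.

For $\lambda\notin[0,\infty)$ put $\kappa=\sqrt{-\lambda}$, with $\operatorname{Re}\kappa>0$, and $\eta=\gamma/\kappa$. In terms of Kummer's functions \cite[Sec.~13.2]{DLMF}, $F_{k,\lambda}=r^k\exp(-\kappa r)\,{}_1F_1(k-\eta;2k;2\kappa r)$. A solution that decays exponentially is
\begin{equation}\label{eq-V}
V_{k,\lambda}=(2\kappa)^{2k-1}\frac{\Gamma(k-\eta)}{\Gamma(2k)}\,r^k\exp(-\kappa r)\,U(k-\eta,2k,2\kappa r).
\end{equation}
If $2k\notin\Z$, the series defining $F_{1-k}$ makes sense, and the connection formula \cite[13.2.42]{DLMF} reads
\begin{equation}\label{eq-conn}
V_k=\frac{F_{1-k}}{2k-1}+\nu_k(\lambda)F_k,\qquad
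\nu_k(\lambda)=(2\kappa)^{2k-1}\frac{\Gamma(1-2k)\,\Gamma(k-\eta)}{\Gamma(2k)\,\Gamma(1-k-\eta)} .
\end{equation}
Hence $\wr(V_k,F_k)=1$, and by continuity this holds also when $2k\in\Z$.

\begin{proposition}\label{prop-phys}
If $\lambda\ge0$, then $\Phys(\lambda)=\Reg(\lambda)$. The space $\Phys(\lambda_j)$ is the part of $\Reg(\lambda_j)$ of degree at most $j$. If $\lambda\notin\cS$, then $\Phys(\lambda)=0$.
\end{proposition}

\begin{proof}
For $\lambda>0$ all solutions are bounded at infinity. The function $F_{k,0}$ is a multiple of $\sqrt r\,J_{2k-1}(\sqrt{8\gamma r})$, with $J_{2k-1}$ the Bessel function, and so it is $O(r^{1/4})$. For the other $\lambda$, every solution independent of the decaying one grows exponentially. By \eqref{eq-V} and $\wr(V_k,F_k)=1$, the solution $F_k$ decays exactly when $\Gamma(k-\eta)$ has a pole. For $k=k_m$ this means that $\lambda=\lambda_j$ with $j\ge m$.
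\end{proof}

For the three-dimensional hydrogen atom these are the spaces in \cite[Sec.~6.1]{HS}.

\subsection{The intertwining operator}

Define
\[
\alpha_m(\lambda)=\prod_{j=0}^{m-1}\frac{\gamma^2+k_j^2\lambda}{k_j^2(2k_j+1)^2},\qquad
\cA(G_{k_m}\otimes\xi)=\alpha_m\,F_{k_m}\otimes\xi .
\]

\begin{theorem}
The map $\cA\colon\SingF\to\RegF$ is a morphism of $(\g,K)$-modules, and every graded morphism is a multiple of $\cA$ by an element of $\cO$.
\end{theorem}

\begin{proof}
The first assertion follows from \eqref{eq-F}, \eqref{eq-G} and the identity $b_{k_m}^2\alpha_{m+1}=q_{k_m}\alpha_m$. A graded morphism commutes with $\fk$ and with the degree zero component $\gamma\omega_u^0$ of $R_u$. On $H_0=M_0$ we have $2k_0\omega_u^0=h_u$. Since $M_0$ is irreducible under $\fl$, the morphism is multiplication by a polynomial in degree zero. By Theorem \ref{thm-sing} it is determined by that polynomial.
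\end{proof}

\subsection{The unitary Jantzen quotients}

We use the definitions of \cite[Secs.~6.3--6.4]{HS} and \cite{BHS}. The $p$th term of the increasing Jantzen filtration of $\Reg(\lambda)$ consists of the values $s_\lambda$ of those sections for which $(T-\lambda)^ps=\cA G$ for some $G$. For real $\lambda$, the \emph{Jantzen form} on the $p$th quotient is $\langle s_\lambda,t_\lambda\rangle_\lambda=\Wr(G_\lambda,t_\lambda)$. It is invariant by Theorem \ref{thm-sing}.

The polynomial $\alpha_m$ has simple zeros at $\lambda_0,\dots,\lambda_{m-1}$ and no others. So the part of degree $m$ contributes to the $p$th quotient, where $p\in\{0,1\}$ is the order of vanishing of $\alpha_m$ at $\lambda$. Distinct degrees are orthogonal, and
\begin{equation}\label{eq-form}
\langle F_{k_m}\otimes\xi,F_{k_m}\otimes\xi'\rangle_\lambda=\langle\xi,\xi'\rangle\big/\alpha_m^{(p)}(\lambda).
\end{equation}
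We call a Jantzen quotient \emph{unitary} if it has some invariant inner product for which distinct degrees are orthogonal.

\begin{theorem}\label{thm-main}
Let $\lambda\in\R$. The module $\Reg(\lambda)$ has a nonzero unitary Jantzen quotient if and only if $\lambda\in\cS$. In that case:
\begin{enumerate}[\rm (a)]
\item The only such quotient is the submodule $\Phys(\lambda)$, and its Jantzen form is positive definite.
\item $\Phys(\lambda)$ has no proper nonzero graded submodule.
\item The action of the real fiber of $\g$ integrates to a unitary representation of the corresponding simply connected group on the completion of $\Phys(\lambda)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\lambda\ge0$, every $\alpha_m(\lambda)$ is positive. If $\lambda=\lambda_j$, then $\alpha_m(\lambda)$ is positive for $m\le j$ and zero for $m>j$. In both cases the zeroth quotient is $\Phys(\lambda)$ by Proposition \ref{prop-phys}, and \eqref{eq-form} is positive definite on it.

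Any other nonzero Jantzen quotient occurs at some $\lambda<0$ and includes all large degrees. Suppose it were unitary, and let $c\ne0,1$ be an idempotent. The components of $R_c$ of degrees $1$ and $-1$ would be mutually adjoint, so their product would have nonnegative eigenvalues. By \eqref{eq-factor} this product is $q_{k_m}(\lambda)\,\omega_c^-\omega_c^+$ in a large degree $m$. But $q_{k_m}(\lambda)<0$ for large $m$, while $\omega_c^-\omega_c^+$ is positive definite on $H_m\ne0$ by Proposition \ref{prop-radial} and Lemma \ref{lem-bounded}. This contradiction proves the first assertion and (a).

A graded submodule is stable under $\fk$ and under each component of each $R_u$. The $\omega_u^-$ have no common kernel in $H_{m+1}$, because the images of their adjoints span $H_{m+1}$. So by \eqref{eq-F} a nonzero graded submodule meets the part of degree zero, and it then contains that part because $M_0$ is irreducible under $\fl$. That part generates $\Phys(\lambda)=\cA(\Sing(\lambda))$, which proves (b).

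By \eqref{eq-F} and \eqref{eq-form}, the component of $R_u$ from degree $m$ to degree $m+1$ of $\Phys(\lambda)$ has norm at most $q_{k_m}(\lambda)^{1/2}\|\omega_u\|=O(m+1)$, and so does its adjoint. Hence $\|R_u^j\psi\|\le C^j(m+1)\cdots(m+j)\|\psi\|$ if $\psi$ has degree at most $m$. So every vector is analytic for each $R_u$, and also for each element of $\Der(J)$. A representation by skew-symmetric operators on a dense invariant domain integrates whenever all vectors of the domain are analytic for each member of a basis of the Lie algebra \cite{FSSS}. This proves (c).
\end{proof}

\begin{remark}
The hypotheses are needed. If $J=\R$, then $H=H_0$ and the Jantzen form is positive at every real energy. The $\alpha_m$ are even in $\gamma$, whereas the repulsive Coulomb problem has no bound states. Finally, if $M$ is a scalar generalized Verma module, then $H\cong\operatorname{Sym}(J'_\C)$ and $\SingF\cong\mathcal U(\g)/\mathcal U(\g)\fk$. Every $K$-fixed section of $\RegF$ then defines an intertwiner, so without the grading the intertwiner is far from unique.
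\end{remark}

\section{Limiting absorption and the spectral decomposition}\label{sec-spectral}

We turn to the analytic meaning of $\cA$ and of the Jantzen form. Define
\begin{gather*}
w(p^2)=\frac{(2p)^{2k_0-1}\exp(\pi\gamma/p)\,|\Gamma(k_0+i\gamma/p)|^2}{2\pi\,\Gamma(2k_0)^2}\quad(p>0),
\qquad w(0)=\frac{(2\gamma)^{2k_0-1}}{\Gamma(2k_0)^2},\\
w_j=\Bigl(\frac{2\gamma}{k_j}\Bigr)^{2k_0+1}\frac{\Gamma(2k_0+j)}{2k_j\,j!\,\Gamma(2k_0)^2}.
\end{gather*}
Let $\mu$ be the measure on $\cS$ with density $w$ on $[0,\infty)$ and mass $w_j$ at $\lambda_j$.

\subsection{Boundary values and residues}

Let $G\in\SingF$. For $\lambda\notin\cS$ the class $G_\lambda$ has a unique representative $V_\lambda$ that decays at infinity. It is obtained by replacing each $G_{k_m}$ with $V_{k_m}$. These are the families of Kodaira type in \cite{HS}.

\begin{theorem}\label{thm-lap}
For every $\lambda\ge0$ the limits $V_\lambda^\pm=\lim_{\varepsilon\to0+}V_{\lambda\pm i\varepsilon}$ exist in the $C^\infty$ topology, locally uniformly for $\lambda>0$, and
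\[
V_\lambda^+-V_\lambda^-=2\pi i\,w(\lambda)\,(\cA G)_\lambda .
\]
At $\lambda_j$ the function $V$ has at most a simple pole, with residue $-w_j(\cA G)_{\lambda_j}$.
\end{theorem}

\begin{proof}
The operator $-b_{k_m}^{-1}A^+_{k_m}$ sends $V_{k_m}$ to $V_{k_{m+1}}$, and $\alpha_mF_{k_m}$ to $\alpha_{m+1}F_{k_{m+1}}$. So it suffices to treat $V_{k_0}$.

At $\lambda_j$ we have $\eta=k_j$ and $d\eta/d\lambda=k_j/(2\kappa^2)$. So the residue of $\Gamma(k_0-\eta)$ there is $-(-1)^j2\kappa^2/(j!\,k_j)$. The residue formula now follows from \eqref{eq-V} and the identity $U(-j,b,z)=(-1)^j(b)_j\,{}_1F_1(-j;b;z)$.

For the limits, let $k$ be a complex number near $k_0$ with $s=2k-1\notin\Z$. Both $F_k$ and $F_{1-k}$ are entire in $\lambda$, so by \eqref{eq-conn} we need only study $\nu_k$. If $\lambda=p^2>0$ and $t=\gamma/p$, then $\kappa\to\mp ip$ and $\eta\to\pm it$. By the reflection formula,
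\[
\nu_k^\pm=\frac{(2p)^s\,\Gamma(-s)\Gamma(k+it)\Gamma(k-it)}{\pi\,\Gamma(2k)}\,\exp(\mp i\pi s/2)\sin\pi(k\pm it).
\]
The two values of $\exp(\mp i\pi s/2)\sin\pi(k\pm it)$ differ by $-i\exp(\pi t)\sin\pi s$, and $\Gamma(-s)\sin\pi s=-\pi/\Gamma(2k)$. Hence
\[
\nu_k^+-\nu_k^-=i(2p)^s\exp(\pi t)\,\Gamma(k+it)\Gamma(k-it)/\Gamma(2k)^2 .
\]
If $\lambda=0$, then $\arg\kappa=\mp\pi/4$, and $-\eta\to\infty$ with argument $\mp3\pi/4$. Stirling's formula gives $\Gamma(k-\eta)/\Gamma(1-k-\eta)\sim(-\eta)^s$. Hence
\[
\nu_k^\pm=(2\gamma)^s\exp(\mp i\pi s)\,\Gamma(-s)/\Gamma(2k),\qquad
\nu_k^+-\nu_k^-=2\pi i\,(2\gamma)^s/\Gamma(2k)^2 .
\]
This proves the theorem if $2k_0\notin\Z$.

Suppose that $2k_0\in\Z$. As $\varepsilon\to0$, $|\operatorname{Im}\eta|$ stays bounded away from zero. So $V_{k,\lambda\pm i\varepsilon}$ is holomorphic in $k$ on a fixed small closed disk about $k_0$. The limits just computed are uniform on the boundary circle, and the formulas for the jump are holomorphic on the disk. Cauchy's integral formula gives the result at the center.
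\end{proof}

\subsection{The Plancherel formula}

The operator $T_k$ is in the limit point case at infinity, and also at $0$ if $k\ge3/2$. For $k<3/2$ we impose the boundary condition $\wr(\psi,F_{k,0})(0+)=0$, which every $F_{k,\lambda}$ satisfies. This makes $T_k$ self-adjoint on $L^2(\R_+,dr)$. For $k\ge1/2$ it is the Friedrichs extension, as used in \cite{HS}. Taking the direct sum makes $T$ self-adjoint on the completion $\mathcal H$ of $L^2(\R_+,dr)\otimes H$.

For $\psi\in C_c^\infty(\R_+)\otimes H$ and $\lambda\in\cS$, define $\widehat\psi(\lambda)\in\Phys(\lambda)$ by
\[
\langle\widehat\psi(\lambda),\varphi\rangle_\lambda=\int_0^\infty\langle\psi(r),\varphi(r)\rangle\,dr\qquad(\varphi\in\Phys(\lambda)).
\]

\begin{theorem}\label{thm-plancherel}
For every $\lambda\in\cS$ the map $\psi\mapsto\widehat\psi(\lambda)$ is a surjective morphism of $(\g,K)$-modules. These maps induce a unitary isomorphism
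\[
\mathcal H\stackrel\cong\longrightarrow\int_{\cS}^\oplus\overline{\Phys(\lambda)}\,d\mu(\lambda),
\]
with the fibers completed in their Jantzen forms, that carries $T$ to multiplication by $\lambda$. In particular $\Spec(T)=\cS$.
\end{theorem}

\begin{proof}
Equivariance holds because both pairings in the definition are invariant. By \eqref{eq-form},
\[
\widehat\psi(\lambda)=\sum_m\alpha_m(\lambda)\,F_{k_m,\lambda}\otimes\int_0^\infty F_{k_m,\lambda}(r)\psi_m(r)\,dr,
\]
which shows surjectivity. The kernel of $(T_k-z)^{-1}$ is $F_{k,z}(r)V_{k,z}(r')$ for $r\le r'$. Zero is not an eigenvalue, since $F_{k,0}$ is not square-integrable. So by Stone's formula and Theorem \ref{thm-lap}, the spectral measure of $T_{k_m}$ has kernel
\[
\alpha_m(\lambda)F_{k_m,\lambda}(r)F_{k_m,\lambda}(r')\,d\mu(\lambda).
\]
That is, $\langle\chi(T)\psi,\varphi\rangle=\int\chi(\lambda)\langle\widehat\psi(\lambda),\widehat\varphi(\lambda)\rangle_\lambda\,d\mu(\lambda)$ for all bounded Borel functions $\chi$. The transform therefore extends to an isometry that carries $\chi(T)$ to multiplication by $\chi$. Its range is stable under these multiplications and contains a countable set of sections that is total in every fiber, so it is the whole direct integral.
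\end{proof}

\section{Coulomb problems on cones}\label{sec-cones}

In this section we shall start from a differential operator, and show that a Jordan algebra and a lowest weight module are forced on us.

\subsection{Runge--Lenz operators}

Let $\Sigma$ be a closed connected Riemannian manifold. Let $\Lambda\ge-1/4$ be a self-adjoint second order differential operator on a Hermitian vector bundle over $\Sigma$, with principal symbol $|\xi|^2$. Write its eigenvalues as $k(k-1)$ with $k\ge1/2$ and its eigenspaces as $H(k)$, and put $H(k)=0$ for all other $k$. Define $e,h,f$ and $T$ by \eqref{eq-sl2} and \eqref{eq-TR}. For example, the operator $-\Delta-2\gamma/r$ on the metric cone over $\Sigma$ takes this form after conjugation by a power of $r$. The regular solutions are spanned by the spaces $F_{k,\lambda}\otimes H(k)$. We put
\[
M=\bigoplus_kr^k\C[r]\otimes H(k).
\]

\begin{defn}
A \emph{Runge--Lenz operator} is an operator $R=\gamma\omega+P\partial+Q/r$ that commutes with $T$, where $\omega$ is a smooth real function on $\Sigma$ and $P,Q$ are differential operators on $\Sigma$ (compare \cite[Sec.~5.2]{HS}). We denote by $J$ the space of those $\omega$ that occur in Runge--Lenz operators which preserve regular solutions.
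\end{defn}

\begin{lemma}\label{lem-RL}
A Runge--Lenz operator is determined by $\omega$ through \eqref{eq-TR}, and $\omega'''+\omega'=0$ along every unit speed geodesic. For a smooth real function $\omega$ the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\omega\in J$.
\item $\omega H(k)\subseteq H(k-1)+H(k)+H(k+1)$ for all $k$.
\item The operator $r\omega$ preserves $M$ and is killed by a power of $\ad f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $B=[\Lambda,\omega]$. We compute that
\[
[T,R]=\frac\gamma{r^2}(B-2P)+\frac1{r^2}(2Q+[\Lambda,P])\partial+\frac1{r^3}(2P\Lambda-2Q+[\Lambda,Q]).
\]
This vanishes if and only if $P=B/2$, $Q=-[\Lambda,B]/4$, and the operator
\[
Z=[\Lambda,[\Lambda,B]]-2[\Lambda,B]-4B\Lambda
\]
is zero. The third order symbol of $Z$ is a nonzero multiple of $|\xi|^3(\omega'''+\omega')$, with derivatives taken along the geodesic flow. This proves the first sentence.

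The block of $Z$ from $H(k)$ to $H(l)$ is the block of $\omega$ multiplied by $\delta(\delta-2k)(\delta+2k-2)$, where $\delta=l(l-1)-k(k-1)$. So $Z=0$ means that only the blocks with $l\in\{k,k\pm1,2-k\}$ occur. If $l=2-k$ is not one of $k,k\pm1$, then $1/2<k<3/2$ and $k\ne1$. The radial part of that block of $R$ sends $F_k$ to a function with leading term $-(k-1)(2k-1)r^{1-l}$, which is not a multiple of $F_l$. So (i) implies (ii). The converse follows from \eqref{eq-split} and \eqref{eq-F}.

Another direct computation gives $(\ad f)^3(r\omega)=r^{-2}Z$, so (ii) implies (iii). If (iii) holds, then $r\omega$ is a highest weight vector of weight $2$ in a finite-dimensional $\sltwo$-module, and so it is killed by $(\ad f)^3$. Then (ii) follows as in Proposition \ref{prop-radial}.
\end{proof}

\subsection{The Jordan algebra of a cone}

Jordan products defined by gradients, as below, also appear in the work of Mendes and Radeschi on foliations of spheres \cite{MR}. The passage from a Lie algebra to the Jordan identity is the argument of Tits \cite{Ti}.

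\begin{theorem}\label{thm-cones}
The space $J$ is a Euclidean Jordan algebra under
\[
u\circ v=uv+\langle du,dv\rangle .
\]
If $J\ne\R$, then $M$ is an orthogonal direct sum of Kepler modules for $J$. The operator $T$, and the Runge--Lenz operators that preserve regular solutions, are the direct sums of the corresponding operators \eqref{eq-TR}.
\end{theorem}

\begin{proof}
By the equation along geodesics, an element of $J$ is determined by its $2$-jet at any one point. So $J$ is finite-dimensional, and a nonzero element cannot vanish on a nonempty open set.

For $u\in J$ define $e_u,h_u,f_u$ by \eqref{eq-radial}, with $\omega_u=u$. By Lemma \ref{lem-RL} they preserve $M$, and together they span an $\sltwo$-module $\sltwo\otimes J$. Since $[[\Lambda,u],v]=-2\langle du,dv\rangle$, we have $[h_u,e_v]=2r\,(u\circ v)$. This commutator has property (iii), so $u\circ v\in J$.

The map $a\otimes b\mapsto[a\otimes u,b\otimes v]$ is $\sltwo$-equivariant. It kills the five-dimensional summand of $\sltwo\otimes\sltwo$, because $[e_u,e_v]=0$. Its value on the three-dimensional summand is determined by the previous paragraph. Hence
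\[
[a\otimes u,b\otimes v]=[a,b]\otimes(u\circ v)+2\tr(ab)\,d_{u,v},
\]
where $d_{u,v}=\frac14[h_u,h_v]$ commutes with $\sltwo$. The Jacobi identity gives $[d_{u,v},a\otimes x]=a\otimes D_{u,v}x$ for $x\in J$. Applied to $e_u,h_u,f_u$, it gives $12\,d_{u\circ u,u}=0$. So $D_{u\circ u,u}=0$, which is the Jordan identity. Since $u\circ u\ge u^2$ pointwise, $J$ is formally real, and therefore Euclidean \cite[Ch.~VIII]{FK}.

The $d_{u,v}$ and $\sltwo\otimes J$ span a perfect finite-dimensional Lie algebra, which maps onto $\fc$ with central kernel. Central extensions of semisimple Lie algebras split, so the kernel is zero and $M$ is a $\fc$-module.

Pull back the inner product of $L^2(\R_+\times\Sigma,r^{-1}dr\,d\mathrm{vol})$ along the map $\Phi$ of Lemma \ref{lem-bounded}. By \eqref{eq-cayley}, $h$ and $e_u+h_u-f_u$ become symmetric, and comparison of $h$-weights gives \eqref{eq-unitary}. As $h$ is bounded below with discrete spectrum and finite multiplicities, $M$ is an orthogonal sum of irreducible modules. Each is faithful: a nonzero ideal of $\fc$ contains some $e_u$ with $u\ne0$, and such an $e_u$ is injective by the first paragraph. Finally, the radial model of each summand is by construction the restriction of the given one.
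\end{proof}

\section{The centralizer of the hydrogen Schr\"odinger operator}\label{sec-centralizer}

Let $n\ge2$ and $T=-\Delta-2\gamma/r$. We identify $T$ with \eqref{eq-TR}, so that $H_m$ consists of spherical harmonics and $k_m=m+(n-1)/2$. Differential operators have arbitrary smooth coefficients. When $n=3$, let $L$ and $R$ be the vectors of infinitesimal rotations and of operators $R_u$ for the coordinate axes. They satisfy the classical relations
\begin{equation*}
R\cdot L=0,\qquad R^2+TL^2=T+\gamma^2;\tag{$*$}
\end{equation*}
see \cite[Sec.~2.8]{HS}, where $R$ has an extra factor $\sqrt{-1}$. We shall reduce the study of the centralizer to one lemma on the half-line and one on the sphere.

\subsection{Radial intertwiners}

If $k,l>0$ differ by an integer, let $A_{l,k}$ be the product of the $|l-k|$ operators $A^\pm$ that lead from $T_k$ to $T_l$.

\begin{lemma}\label{lem-ode}
If $P$ is an ordinary differential operator with $T_lP=PT_k$, then $P=A_{l,k}\,p(T_k)$ for some polynomial $p$.
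\end{lemma}

\begin{proof}
First let $l=k$. Write $T_k=-\partial^2+v$ and $P=\sum_{j\ge0}(a_j+\beta_j\partial)T_k^j$. Commutation with $T_k$ means that
\[
2a_j'+\beta_j''=0,\qquad 4\beta_{j-1}'=-\beta_j'''+4v\beta_j'+2v'\beta_j\qquad(j\ge0),
\]
with $\beta_{-1}=0$. Define $\mathcal L$ on $\C[1/r]$ by $4(\mathcal L\beta)'=-\beta'''+4v\beta'+2v'\beta$ and $(\mathcal L\beta)(\infty)=0$. Then
\[
\mathcal L(r^{-j})=-\gamma\tfrac{2j+1}{j+1}\,r^{-j-1}+O(r^{-j-2}),
\]
so the functions $\mathcal L^j1$ are linearly independent. If some $\beta_j$ were nonzero, the last such would be constant, and each $\beta_{j-1}$ would differ from $\mathcal L\beta_j$ by a constant. Then $\beta_{-1}=0$ would be a nontrivial relation among the $\mathcal L^j1$. So all $\beta_j$ vanish and all $a_j$ are constant.

In general it follows that $A_{k,l}P=p_1(T_k)$ for a polynomial $p_1$. Multiplying by $A_{l,k}$ gives $P\,p_2(T_k)=A_{l,k}\,p_1(T_k)$, where $p_2$ is a product of polynomials $q_{k'}$ with distinct roots. On the two-dimensional eigenspace at such a root, all but one of the factors of $A_{l,k}$ act bijectively, and the remaining factor has order one. So $A_{l,k}$ is nonzero there, and $p_1$ vanishes at that root. Thus $p_2$ divides $p_1$, and we may cancel $p_2(T_k)$.
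\end{proof}

\subsection{Operators on the sphere}

\begin{lemma}\label{lem-sphere}
Let $S$ be a $K$-finite differential operator of order at most $N$ on $S^{n-1}$. Suppose that for each $d\in\Z$ its block from $H_m$ to $H_{m+d}$ has norm $O(m^{N-2|d|})$. Then $S$ is a linear combination of products of $a$ coordinate functions and $b$ infinitesimal rotations, with $2a+b\le N$.
\end{lemma}

\begin{proof}
Such products satisfy the hypotheses. So by induction on the order $b$ of $S$, it suffices to match its principal symbol $\sigma(\theta,\xi)$, where $|\theta|=1$ and $\xi\perp\theta$.

We use Weinstein's averaging method \cite{We}. The operator $\mathcal N$ that equals $m$ on $H_m$ is pseudodifferential, with principal symbol $|\xi|$. The part of $S$ of degree $d$ is the $d$th Fourier coefficient of $\exp(it\mathcal N)S\exp(-it\mathcal N)$. By Egorov's theorem it is pseudodifferential of order $b$, and its principal symbol is the corresponding Fourier coefficient of $\sigma$ along the geodesic flow. If $2|d|>N-b$, this part is bounded from the Sobolev space of order $b-1$ to $L^2$, and so that Fourier coefficient vanishes.

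By $K$-finiteness $\sigma$ is a polynomial in $\theta$ and $\xi$. Since $\xi$ is a contraction of $\theta\wedge\xi$ with $\theta$, we can write $\sigma=g(\theta,\theta\wedge\xi)$, with $g$ a polynomial that is homogeneous of degree $b$ in its second variable. Choose $g$ of least degree $a$ in the first variable, and let $g_a$ be its leading part. We must show that $2a\le N-b$.

Suppose not. The geodesic flow fixes $\theta\wedge\xi$ and moves $\theta$ to $\theta\cos t+\xi\sin t$. So the vanishing of the $a$th Fourier coefficient says that $g_a(\theta-i\xi,\theta\wedge\xi)=0$ for all real orthonormal pairs, and hence for all complex ones. If $x,y\in\C^n$ satisfy $x\cdot x=0\ne x\cdot y$, their span has an orthonormal basis with $x=\theta-i\xi$. Therefore
\[
g_a(x,x\wedge y)=(x\cdot x)\,p(x,y)
\]
for a polynomial $p$, which is invariant under $y\mapsto y+tx$. Every such invariant is a polynomial in $x$ and $x\wedge y$. This is the first fundamental theorem for $SL(2)$, applied by the transfer principle to the $n$ vectors $(x_i,y_i)$ and the fixed vector $(0,1)$; see \cite{Gr}. By homogeneity $p$ is zero or has degrees $a-2$ and $b$ in $x$ and $x\wedge y$. Since $\theta\cdot\theta=1$, this contradicts the minimality of $a$.
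\end{proof}

\subsection{Generators and relations}

\begin{theorem}
Every differential operator on $\R^n\setminus\{0\}$ that commutes with $T$ lies in the image of $\mathcal U(\g)$. For $n=3$ the kernel of the action of $\mathcal U(\g)$ is generated by the relations $(*)$.
\end{theorem}

\begin{proof}
Let $P$ commute with $T$ and have order at most $N$. We use induction on $N$. The principal symbol of such an operator is a Killing tensor, and the Killing tensors of a given degree form a finite-dimensional space. So $P$ is $K$-finite.

Write $P=\sum_jP_j(r)\partial^j$, where $P_j(r)$ is an operator of order at most $N-j$ on the sphere. By Lemma \ref{lem-ode}, the block of $P$ from $H_m$ to $H_{m+d}$ is
\[
A_{k_{m+d},k_m}\,C_{m,d}(T_{k_m}),
\]
where $C_{m,d}$ is a polynomial with values in $\operatorname{Hom}(H_m,H_{m+d})$. The coefficients of these blocks are polynomials in $1/r$ of degree at most $N$. By Lagrange interpolation each $P_j(r)$ is a polynomial in $1/r$ whose coefficients are operators of order at most $N-j$. The map $P\mapsto P_0(\infty)$ is therefore defined on the centralizer. It is an algebra homomorphism that kills $T$, fixes the infinitesimal rotations, and sends $R_u$ to $\gamma\omega_u$.

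The block of the polynomial $\sum_jP_j(\infty)z^j$ is
\[
C_{m,d}(-z^2)\prod(\gamma\pm k'z),
\]
with $|d|$ factors, in which $k'=m+O(1)$. Its coefficient of $z^j$ is $O(m^{N-j})$. Division by the monic polynomial $\prod(z\pm\gamma/k')$ involves only the coefficients with $j\ge|d|$, so the quotient is $O(m^{N-|d|})$. Dividing also by $\prod k'$, we find that $C_{m,d}=O(m^{N-2|d|})$.

The blocks of $P_0(\infty)$ are $\gamma^{|d|}C_{m,d}(0)$, so Lemma \ref{lem-sphere} applies to it. Replace each coordinate function $\omega_u$ in the resulting expression with $R_u/\gamma$. This gives an operator of order at most $N$ in the image of $\mathcal U(\g)$, and after subtracting it we may assume that $P_0(\infty)=0$.

Now all $C_{m,d}(0)$ vanish, so $P$ kills $\Sol(0)$. Divide by $T$ to obtain $P=P'T+Q_0(r)+Q_1(r)\partial$, where $P'$ has order at most $N-2$ and the $Q_i(r)$ are operators on the sphere. The Cauchy data of elements of $\Sol(0)$ at any radius are arbitrary pairs in $H$, so $Q_0=Q_1=0$. Then $P'$ commutes with $T$, and the induction is complete.

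Finally let $n=3$, and let $I$ be the ideal defined by $(*)$. Filter $\mathcal U(\g)$ by giving $L$ degree one and $R$ and $T$ degree two. The associated graded algebra of $\mathcal U(\g)/I$ is a quotient of
\[
\mathcal B=\C[T,L,R]\big/(R\cdot L,\ R^2+TL^2).
\]
The ring $\C[L,R]/(R\cdot L)$ of a nondegenerate quadric in six variables is factorial. The elements $R^2$ and $L^2$ are coprime in it, since their common zero set has codimension two. So $\mathcal B$ is a domain of dimension five. The principal symbol map sends $\mathcal B$ onto the algebra generated by $|p|^2$ and the components of $x\times p$ and $p\times(x\times p)$. The fraction field of this algebra is $\C(p,x\times p)$, which has transcendence degree five. So the symbol map is injective on $\mathcal B$, and $\mathcal U(\g)/I$ acts faithfully.
\end{proof}

\end{document}
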